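\documentclass[twoside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Cogen}{Cogen}
\DeclareMathOperator{\filt}{filt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pd}{pdim}
\DeclareMathOperator{\id}{idim}

\newcommand{\La}{\Lambda}
\newcommand{\Mla}{\mbox{\rm Mod-$\Lambda$}}
\newcommand{\mla}{\mbox{\rm mod-$\Lambda$}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
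\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\tube}{\mathbf{t}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Large tilting modules via finite dimensional torsion pairs]
{Large tilting modules over concealed canonical algebras\\ via finite dimensional torsion pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Angeleri H\"ugel
and Kussin, of large tilting and cotilting modules over concealed
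canonical algebras of domestic or tubular type. A tilting module is
determined by a torsion pair of finite dimensional modules. If the
module is large, this torsion pair produces bricks of unbounded
dimension, and their limit direction is a radical vector of the Euler
form. This vector locates the module in the domestic and in the tubular
case. The tilting modules attached to one tubular family are then read
off from a system of nested intervals. The ground field is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\La$ be a concealed canonical algebra. A separating tubular family
$\tube=\bigcup_{x\in\XX}\U_x$ divides the finite dimensional
indecomposable $\La$-modules into three classes $(\p,\tube,\q)$. It also
singles out the class $\M$ of all modules, of any dimension, without
non-zero maps to $\p$ or from $\q$. Over tame hereditary algebras, the
large cotilting and tilting modules were determined in \cite{BK,AS}.
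Angeleri H\"ugel and Kussin \cite{AK1} extended this classification to
concealed canonical algebras of domestic or tubular type. The aim of this
paper is to prove their result by simpler means.

\smallskip

The classification has three parts. First, in every representation type,
the tilting and the cotilting modules in $\M$ are given, up to
equivalence, by explicit modules $T_{(Y,P)}$ and $C_{(Y,P)}$, where $Y$ is
a branch module and $P\subset\XX$ (Theorem~\ref{central}). Second, in the
domestic case there are no other large tilting or cotilting modules
(Theorem~\ref{domestic}). Third, in the tubular case there is a class
$\M_w$ for each slope $w\in\R^+$. For rational $w$ the first part applies.
For irrational $w$ there is just one tilting and one cotilting module
(Theorem~\ref{irrational}). Moreover, every large tilting or cotilting
module in the central part of $\Mla$ has a slope (Theorem~\ref{slope}).
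These four statements are Theorems 5.5, 6.2, 6.4 and 6.10 of \cite{AK1}.
We do not revisit the applications given there to Gabriel localizations,
pure-injective modules and sheaves.

\smallskip

The proof in \cite{AK1} follows the reduction procedure of \cite{AS}. It
passes to universal localizations, which are shown to be concealed
canonical again, and compares tilting modules over the two algebras with
the help of Ringel's description of the pure-injectives in $\M$. The
domestic case rests on the list of all indecomposable pure-injective
modules and on a theorem of Trlifaj about summands of cotilting modules.
The tubular case is reduced to the domestic one by a further localization
and a limit argument. The parallel classifications for sheaves
\cite{AK2,KL} use perpendicular calculus and pure-injective sheaves.

\smallskip

We stay over the given algebra and work with the torsion pair $(\T,\F)$
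that a tilting module $T$ induces in $\mla$. It determines $T$, by the
finite type theorem \cite{BH} and an observation of Kerner and Trlifaj
\cite{KT}. If $T$ is large, one can mutate finite dimensional tilting
modules towards $T$ without ever reaching it. Each step yields a brick in
$\F$, and the normalized classes of these bricks accumulate at a radical
vector of the Euler form (Proposition~\ref{vector}). As the radical has
dimension one or two, the position of $T$ follows from a sign computation.
This one argument replaces the classification of pure-injectives and the
reduction from tubular to domestic type. The mutation step is the tilting
case of a theorem of Demonet, Iyama and Jasso \cite[Theorem 3.1]{DIJ}; we
include a proof. For a related description of torsion pairs on weighted
projective lines see \cite{Su}, and for another numerical criterion for
functorial finiteness see \cite{As}.

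\smallskip

A tilting module in $\M$ is determined by a torsion-free class in
$\add\tube$. Such classes were related to rigid objects in
\cite{BK,BBM}. We encode them by recording how far each ray reaches, a
periodic form of the bracket vectors of Huang and Tamari, cf.\
\cite{Th,BD}. This gives the pairs $(Y,P)$ directly. It also supplies the
two exact sequences needed to check the tilting axioms for all
$T_{(Y,P)}$ at once.

\smallskip

Besides classical finite dimensional theory, we quote the general
correspondence between tilting and cotilting classes, the definition of
universal localization, and the description of divisible modules from
\cite{RR}. Each is stated where it is introduced. No result of
\cite{AK1,AK2,AS,KL} is assumed.

\medskip

The paper is organized as follows. Sections \ref{prel} and \ref{cc}
collect the background. Section \ref{tubes} treats torsion-free classes in
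tubes, and Section \ref{loc} the tilting and cotilting modules in $\M$.
Section \ref{large} contains the results for domestic and tubular type.

\section{Preliminaries}\label{prel}

In this section $\La$ is any finite dimensional algebra over a field $k$.
We write $\Mla$ for the category of right modules, $\mla$ for the finite
dimensional ones, and $D=\Hom_k(-,k)$. For a module or a class of modules
$\Scal$ we set
\[
\Scal^o=\{N\mid\Hom(\Scal,N)=0\},\qquad
\Scal^\perp=\{N\mid\Ext^1(\Scal,N)=0\}
\]
in $\Mla$, and we define ${}^o\Scal$ and ${}^\perp\Scal$ dually. We put
$\gen A=\Gen A\cap\mla$. A \emph{brick} is a module in $\mla$ whose
endomorphism ring is a division ring.

For $A\in\mla$ and $N\in\Mla$ we have the Auslander--Reiten formulae
\begin{equation}\label{AR}
\begin{aligned}
D\Ext^1(A,N)&\cong\Hom(N,\tau A)&&\text{if }\pd A\le1,\\
\Ext^1(N,A)&\cong D\Hom(\tau^-A,N)&&\text{if }\id A\le1.
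\end{aligned}
\end{equation}
We also use that $\Ext^i(N,DN')\cong\Ext^i(N',DN)$ for $i\ge0$, any right
module $N$ and any left module $N'$.

A module $K$ is \emph{$\Scal$-filtered} if it is the union of a chain
$0=K_0\subset K_1\subset\cdots$ whose factors are direct sums of modules
from $\Scal$. Then $\Scal^o\subset K^o$ and $\Scal^\perp\subset K^\perp$,
and $\pd K\le1$ if all modules in $\Scal$ have projective dimension at
most one. These are the lemmas of Eklof and Auslander, see \cite{GT}.

\medskip

\subsection{\sc Tilting and cotilting modules.}
A module $T$ is \emph{tilting} if $\Gen T=T^\perp$. By \cite{CT} this
amounts to the following conditions:
\begin{enumerate}
\item[(T1)] $\pd T\le1$,
\item[(T2)] $\Ext^1(T,T^{(I)})=0$ for every set $I$,
\item[(T3)] $T^o\cap T^\perp=0$.
\end{enumerate}
A module $C$ is \emph{cotilting} if $\Cogen C={}^\perp C$. Two tilting
modules are \emph{equivalent} if they have the same class $\Gen T$, or
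equivalently the same class $\Add T$. For cotilting modules one uses
$\Cogen$ and $\Prod$. A tilting or cotilting module is \emph{large} if it
is not equivalent to a finite dimensional one.

\begin{thm}[\cite{BH,AHT,APST}]\label{finite}
\textnormal{(1)} The classes $\Gen T$ with $T$ tilting are exactly the
classes $\Scal^\perp$, where $\Scal\subset\mla$ consists of modules of
projective dimension at most one.

\textnormal{(2)} The duality $D$ induces a bijection from the equivalence
classes of tilting left modules to those of cotilting right modules. If
$\Gen T=\Scal^\perp$ as in \textnormal{(1)}, then
$\Cogen DT={}^\perp(D\Scal)$.
\end{thm}

In particular, $T$ is large if and only if $DT$ is large.

\medskip

\subsection{\sc The torsion pair of a tilting module.}
A tilting module $T$ induces a torsion pair
\[(\T,\F)=(\Gen T\cap\mla,\ T^o\cap\mla)\]
in $\mla$ with $D\La\in\T$. We call it \emph{the torsion pair of $T$}.

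\begin{lemma}[cf.\ \cite{KT}]\label{determined}
We have $\Gen T={}^o\F$. Thus $T$ is determined up to equivalence by its
torsion pair.
\end{lemma}
\begin{proof}
By Theorem \ref{finite} and \eqref{AR},
$\Gen T=\Scal^\perp={}^o(\tau\Scal)$ for some $\Scal\subset\mla$. Hence
$\tau\Scal\subset\F$, and $\Gen T\subset{}^o\F\subset{}^o(\tau\Scal)=\Gen T$.
\end{proof}

\medskip

\subsection{\sc Mutation.}\label{mutation}
We need three classical facts on finite dimensional tilting modules.
\begin{enumerate}
\item[(a)] If $T_0\in\mla$ is tilting, then $\Hom(T_0,-)$ is an
equivalence from $\gen T_0$ onto a class of $\End T_0$-modules closed
under submodules. It takes $\add T_0$ onto the finite dimensional
projectives (Brenner--Butler, see \cite{Bo}).
\item[(b)] If $A\in\mla$ satisfies $\pd A\le1$ and $\Ext^1(A,A)=0$, then
$A^\perp=T_0^\perp$ for some tilting module $T_0\in\mla$ \cite{Bo}.
\item[(c)] A torsion class in $\mla$ that contains $D\La$ and is generated
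by one module equals $\gen T_0$ for some tilting module $T_0\in\mla$
\cite{Sm}.
\end{enumerate}

\begin{lemma}[cf.\ {\cite[Theorem 3.1]{DIJ}}]\label{step}
Let $(\T,\F)$ be a torsion pair in $\mla$ with $D\La\in\T$, and let
$T_0\in\mla$ be tilting with $\T\subsetneq\gen T_0$. There are a brick
$B\in\F\cap\gen T_0$ and a tilting module $T_1\in\mla$ such that
\[\T\subset\gen T_1=\gen T_0\cap{}^oB.\]
\end{lemma}
\begin{proof}
Put $H=\Hom(T_0,-)$. A module in $\gen T_0\setminus\T$ has a non-zero
quotient $A\in\F$. By (a), the inclusion of a simple submodule of $HA$ has
the form $Hf$ for a map $f\colon B\to A$ with $B\in\gen T_0$, and $B$ is a
brick. As $H(\Ker f)=0$, we have $\Ker f\in T_0^o\cap\mla\subset\F$. The
image of $f$ lies in $\F$ too, so $B\in\F$.

Let $T'$ be the sum of the indecomposable summands of $T_0$ that lie in
${}^oB$. We claim that $T'$ generates every $N\in\gen T_0\cap{}^oB$. By
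(a), a projective cover of $HN$ has the form $Hg$ with
$g\colon T''\to N$ and $T''\in\add T_0$. Since $HN$ has no non-zero map to
the simple module $HB$, neither has $HT''$. Hence $T''\in\add T'$. Every
map $T_0\to N$ factors through $g$, so $g$ is surjective. Thus the torsion
class $\gen T_0\cap{}^oB$ equals $\gen T'$. It contains $\T$ because
$B\in\F$, and (c) applies.
\end{proof}

\section{Concealed canonical algebras}\label{cc}

\subsection{\sc The setup.}
From now on $\La$ is a connected concealed canonical algebra. We fix a
sincere stable separating tubular family $\tube=\bigcup_{x\in\XX}\U_x$
with trisection $(\p,\tube,\q)$. The following properties are standard,
see \cite{LP} and \cite[\S2]{RR}.
\begin{enumerate}
\item[(S1)] The classes $\p,\tube,\q$ are unions of Auslander--Reiten
components, and $\Hom(\tube\cup\q,\p)=0=\Hom(\q,\tube)$. The
indecomposable projectives lie in $\p$ and the indecomposable injectives
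in $\q$. Modules in $\p\cup\tube$ have projective dimension at most one,
and modules in $\tube\cup\q$ have injective dimension at most one.
\item[(S2)] The category $\add\tube$ is an exact abelian subcategory of
$\mla$, closed under extensions. It is the direct sum of the uniserial
categories $\add\U_x$. The simple objects of $\add\U_x$ form one finite
$\tau$-orbit, the \emph{clique} of $\U_x$. Its size is the \emph{rank} of
$\U_x$, and almost all ranks are one.
\item[(S3)] For each $x\in\XX$, every module in $\p$ is a submodule, and
every module in $\q$ is a quotient, of a module in $\add\U_x$.
\end{enumerate}
The word \emph{regular} refers to the abelian category $\add\tube$.
Modules in $\tube^o$ are called \emph{torsion-free}. Using \eqref{AR} and
(S1), we set
\[
\B={}^o\p=\p^\perp,\qquad \C=\q^o={}^\perp\q,\qquad \M=\B\cap\C .
\]
By Theorem \ref{finite} there is a tilting module $\LL$ with
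$\Gen\LL=\B$, the \emph{Lukas tilting module}. It lies in $\M$, because
$\q\subset\B=\LL^\perp$.

The opposite algebra has the trisection $(D\q,D\tube,D\p)$. A left module
$N$ lies in the analogue of $\B$ if and only if $DN\in\C$, and in the
analogue of $\C$ if and only if $DN\in\B$. Since $\B$ and $\C$ are closed
under sums, products and summands, membership in them is invariant under
equivalence of tilting or cotilting modules.

\begin{lemma}\label{position}
Let $T$ be a tilting module with torsion pair $(\T,\F)$. Then
\[
T\in\B\iff\p\subset\F\iff\T\cap\p=\emptyset,\qquad
T\in\C\iff\q\subset\T\iff\F\cap\q=\emptyset .
\]
\end{lemma}
\begin{proof}
In each chain, the first equivalence is the definition of $\B={}^o\p$ or
of $\C={}^\perp\q$. The second holds because $\add\p$ is closed under
submodules and $\add\q$ under quotients.
\end{proof}

For a simple regular module $S$, let $S_n\in\tube$ have regular socle $S$
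and regular length $n$. These modules form a \emph{ray}, whose union is
the \emph{Pr\"ufer module} $S_\infty$. The \emph{adic module}
$S_{-\infty}$ is the dual of the Pr\"ufer left module $(DS)_\infty$. The
next result is needed only for the Pr\"ufer modules and for the explicit
shape of the cotilting modules.

\begin{thm}[\cite{RR}]\label{omega}
There is an indecomposable torsion-free module $G$, the \emph{generic
module}, such that $\C\cap\tube^\perp$ consists of the direct sums of
copies of $G$ and of Pr\"ufer modules. The direct sum of $G$ and all
Pr\"ufer modules is $\Sigma$-pure-injective.
\end{thm}

It follows that $G\in\Prod S_\infty$ for every $S$, as is well known.
Indeed, $S_\infty^{\,\N}$ lies in $\C\cap\tube^\perp$. An element $(x_n)$
with $x_n\notin S_n$ for all $n$ lies in no submodule $E\in\add\tube$,
since each projection maps $E$ into $S_l$, where $l$ is the regular length
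of $E$. So $S_\infty^{\,\N}$ is not a direct sum of Pr\"ufer modules.

\medskip

\subsection{\sc The Euler form.}\label{euler}
By (S1), $\La$ has global dimension at most two. On $K_0(\La)\otimes\R$ we
have the bilinear form given by
\[\eu AN=\sum_i(-1)^i\dim_k\Ext^i(A,N),\]
and the quadratic form $\chi(v)=\eu vv$. A vector $v$ is \emph{radical} if
$\eu vy=-\eu yv$ for all $y$. We write $v>0$ if $v\ne0$ and $v$ has
non-negative coordinates in the basis of simple modules. Let $h_x>0$ be
the sum of the classes of the modules in the clique of $\U_x$.

By \eqref{AR},
\begin{equation}\label{coxeter}
\eu Ey=-\eu y{\tau E}\qquad\text{for all }E\in\tube\text{ and all }y.
\end{equation}
So $h_x$ is radical. Furthermore,
\begin{equation}\label{signs}
\eu X{h_x}>0\ \text{ for }X\in\p,\qquad \eu{h_x}Q>0\ \text{ for }Q\in\q .
\end{equation}
Indeed, $\eu X-=\dim_k\Hom(X,-)$ on $\add\tube\subset\p^\perp$, and this
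does not vanish on $\U_x$ by (S3). The second inequality is dual.

\medskip

\subsection{\sc Representation type.}\label{type}
We recall the structure of $\mla$ in the two tame cases; see \cite{Ri},
and \cite{Le,LP,Ku} for arbitrary fields.

If $\La$ is \emph{domestic}, then it is tame concealed. The form $\chi$ is
positive semidefinite with a radical of dimension one. The class $\q$ is
the preinjective component, so $\Ext^1(Q,Q)=0$ for $Q\in\q$.

If $\La$ is \emph{tubular}, then $\chi$ is positive semidefinite with a
radical of dimension two. The Auslander--Reiten quiver consists of a
preprojective component $\p_0$, tubular families $\tube_\alpha$ for
$\alpha\in\Q^+\cup\{0,\infty\}$, and a preinjective component $\q_\infty$.
For $w\in\R^+$ put
\[
\p_w=\p_0\cup\bigcup_{\alpha<w}\tube_\alpha,\qquad
\q_w=\bigcup_{\gamma>w}\tube_\gamma\cup\q_\infty .
\]
For rational $w$, the family $\tube_w$ is sincere, stable and separating,
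with trisection $(\p_w,\tube_w,\q_w)$. For irrational $w$, the triple
$(\p_w,\emptyset,\q_w)$ still satisfies (S1). In both cases we obtain
$\B_w,\C_w,\M_w$ and $\LL_w$ as above, and Lemma \ref{position} applies.
The modules in $\M_w$ are said to have \emph{slope} $w$.

The opposite algebra has the same type as $\La$. In the tubular case, $D$
reverses the order of the families.

\section{Torsion-free classes in tubes}\label{tubes}

The \emph{wing} of a module in $\tube$ is the set of its non-zero regular
subquotients. A multiplicity free module $Y\in\add\tube$, possibly zero,
is a \emph{branch module} if
\begin{enumerate}
\item[(B1)] $\Ext^1(Y,Y)=0$,
\item[(B2)] the wing of each indecomposable summand of $Y$ of regular
length $m$ contains exactly $m$ summands of $Y$.
\end{enumerate}
By a \emph{pair} $(Y,P)$ we mean a branch module $Y$, up to isomorphism,
together with a subset $P\subset\XX$. Given a pair, let $\U$ be the set of
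regular composition factors of $Y$. Let $\V$ be the union of $\U$ and the
cliques of the tubes $\U_x$ with $x\in P$. Let $\filt\V$ consist of the
modules in $\add\tube$ with all regular composition factors in $\V$. We set
\[
\E_{(Y,P)}={}^\perp Y\cap\filt\V,\qquad
Z_{(Y,P)}=Y\oplus\bigoplus\{S_\infty\in{}^\perp Y\mid S\in\U_x,\ x\in P\}.
\]
A \emph{torsion-free class in $\add\tube$} is a subcategory containing $0$
and closed under regular submodules and extensions. Since regular modules
have projective dimension at most one, $\E_{(Y,P)}$ is such a class. We
will see that there are no others.

\medskip

\subsection{\sc Intervals.}
By (S2) we can work in one tube at a time. Let it have rank $r$. Label its
simple regular modules by the integers modulo $r$, so that $\tau$ takes
$c$ to $c-1$. For $a\in\Z$ and $a\le b\le\infty$, let $(a,b]$ be the
uniserial module with regular composition factors $a+1,\dots,b$, read from
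the socle. Thus $(a,a]=0$, the modules $(a,\infty]$ are the Pr\"ufer
modules, and shifting an interval by $r$ does not change the module. For
$a\le b\le d$ with $b$ finite there is an exact sequence
\begin{equation}\label{ses}
0\to(a,b]\to(a,d]\to(b,d]\to0 .
\end{equation}
Let $b$ be finite. By \eqref{AR}, $\Ext^1((c,d],(a,b])$ is non-zero if and
only if a non-zero regular quotient of $(a+1,b+1]$ is a submodule of
$(c,d]$. Hence
\begin{equation}\label{ext}
\Ext^1((c,d],(a,b])\ne0\iff a<c\le b<d
\end{equation}
for some shift of $(c,d]$ by a multiple of $r$. If these inequalities
hold, there is an exact sequence
\begin{equation}\label{cross}
0\to(a,b]\to(a,d]\oplus(c,b]\to(c,d]\to0 .
\end{equation}
In particular, for a pair $(Y,P)$ we get from \eqref{ext} that
\begin{equation}\label{pruefer}
S_\infty\in{}^\perp Y\iff\tau S\notin\U .
\end{equation}

Now let $\E$ be a torsion-free class in $\add\tube$, and define
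\[e(a)=\sup\{b\in\Z\mid b\ge a,\ (a,b]\in\E\}\in\Z\cup\{\infty\}.\]
Then $e(a+r)=e(a)+r$, and a finite interval $(a,b]$ lies in $\E$ if and
only if $b\le e(a)$. The intervals $(a,e(a)]$ are nested:
\begin{equation}\label{nested}
a<c\le e(a)\ \Longrightarrow\ e(c)\le e(a).
\end{equation}
Otherwise \eqref{cross}, with $b=e(a)$ and $d=b+1$, would give
$(a,b+1]\in\E$.

Call $(a,b]$ \emph{saturated} if $b\le e(a)$ and $e(c)\le b$ for all
integers $c$ with $a<c\le b$. By \eqref{ext}, the finite non-zero
saturated intervals are the indecomposable Ext-injectives of $\E$, that
is, the indecomposable modules in $\E\cap\E^\perp$.

Let $\supp\E$ be the set of regular composition factors of modules in
$\E$. So $c\in\supp\E$ if and only if $a<c\le e(a)$ for some $a$. We then
write $c^-$ for the largest such $a$, and we put
\[Z_c=(c^-,e(c)].\]

\begin{lemma}\label{saturated}
\textnormal{(1)} For $c\in\supp\E$, the intervals $(c^-,c-1]$, $(c,e(c)]$
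and $Z_c$ are saturated.

\textnormal{(2)} The map $c\mapsto Z_c$ is a bijection from
$\{c\in\supp\E\mid e(c)<\infty\}$ onto the finite non-zero saturated
intervals.

\textnormal{(3)} Let $(a,b]$ be finite, non-zero and saturated. Then
$b-a<r$, and the wing of $(a,b]$ contains exactly $b-a$ Ext-injectives of
$\E$, namely $Z_{a+1},\dots,Z_b$.
\end{lemma}
\begin{proof}
(1) We have $e(c')<c$ for $c^-<c'<c$, by the choice of $c^-$. By
\eqref{nested} we have $e(c')\le e(c)$ for $c<c'\le e(c)$, and
$c\le e(c)\le e(c^-)$. These inequalities give all three claims.

(2) Let $(a,b]$ be finite, non-zero and saturated. Let $c$ be the least
element of $(a,b]$ with $e(c)=b$; it exists because $e(b)=b$. For $a<c'<c$
we have $e(c')<b=e(c)$, hence $e(c')<c$ by \eqref{nested}. So $c^-=a$ and
$Z_c=(a,b]$. Conversely, if $Z_c=(a,b]$, then $e(c)=b$ and $e(c')<c\le b$
for $a<c'<c$. So $c$ is this least element.

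(3) If $a+r\le b$, then $e(a+r)=e(a)+r>b$, a contradiction. So distinct
non-empty subintervals of $(a,b]$ are non-isomorphic modules. If $a<c\le b$,
then $c\in\supp\E$, $c^-\ge a$ and $e(c)\le b$, so $Z_c$ is a subinterval
of $(a,b]$. Conversely, if $Z_c$ is a subinterval, then $a<c\le b$. Now
use (2).
\end{proof}

\medskip

\subsection{\sc The parametrization.}
We now recover the pair from the torsion-free class.

\begin{prop}\label{bijection}
The map $(Y,P)\mapsto\E_{(Y,P)}$ is a bijection from the pairs onto the
torsion-free classes in $\add\tube$. Its inverse sends $\E$ to
$(Y_\E,P_\E)$, where $Y_\E$ is the sum of the indecomposable
Ext-injectives of $\E$, and $P_\E$ is the set of all $x$ such that $\E$
contains a ray of $\U_x$.
\end{prop}
\begin{proof}
Let $\E$ be given. By Lemma \ref{saturated}(3), only the finitely many
tubes of rank greater than one contribute to $Y_\E$, and $Y_\E$ is a
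branch module. By (2) and (3), its regular composition factors are the
$c\in\supp\E$ with $e(c)<\infty$. A ray has a whole clique as support, so
the set $\V$ of the pair $(Y_\E,P_\E)$ is $\supp\E$. Thus
$\E\subset\E_{(Y_\E,P_\E)}$.

For the reverse inclusion take a finite interval $(c,d]\notin\E$, so
$e(c)<d$. If $c\in\supp\E$, then $Z_c$ is a summand of $Y_\E$, and
$\Ext^1((c,d],Z_c)\ne0$ by \eqref{ext}. If $c\notin\supp\E$, then
$e(a)<c$ for $a<c$, and $e(a)\le e(c)$ for $c\le a\le e(c)$ by
\eqref{nested}. So the composition factor $e(c)+1$ of $(c,d]$ is not in
$\supp\E$. In either case $(c,d]\notin\E_{(Y_\E,P_\E)}$.

\smallskip

Conversely, let $(Y,P)$ be given and put $\E=\E_{(Y,P)}$. Then
$\supp\E\subset\V$, and the indecomposable summands of $Y$ are
Ext-injective in $\E$, hence saturated. So $e(c)<\infty$ for $c\in\U$. If
$c\in\V\setminus\U$, then the tube of $c$ is indexed by an element of $P$,
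and $e(c)=\infty$ by \eqref{ext}.

Next, $\U$ contains no clique. Indeed, let $(a,b]$ be a summand of $Y$ of
maximal length in its tube. If $a\in\U$, then $Y$ has a summand $(a',b']$
with $a'<a\le b'$. By (B1) and \eqref{ext} we get $b\le b'$, contradicting
maximality. It follows that $\E$ contains a ray of $\U_x$ if $x\in P$. It
contains none if $x\notin P$, as $\supp\E\subset\V$. So $P_\E=P$.

Finally, an indecomposable summand of $Y_\E$ is a module $Z_c$ with
$c\in\V$ and $e(c)<\infty$, hence with $c\in\U$. Choose a summand $(a,b]$
of $Y$ with $a<c\le b$. Its wing contains $Z_c$, and it contains exactly
$b-a$ Ext-injectives of $\E$. By (B2), all of them are summands of $Y$. So
$Y_\E=Y$.
\end{proof}

\begin{cor}\label{perp}
For $Z=Z_{(Y,P)}$ we have $Z^o\cap Z^\perp\subset\V^o\cap\V^\perp$.
\end{cor}
\begin{proof}
Put $\E=\E_{(Y,P)}$. Every non-zero saturated interval is a summand of
$Z$. For finite intervals this is Proposition \ref{bijection}. If
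$(a,\infty]$ is saturated, then its tube is indexed by an element of $P$
and $a\notin\U$, so \eqref{pruefer} applies.

Let $X\in Z^o\cap Z^\perp$, and consider the modules $A$ with
$\Ext^i(A,X)=0$ for all $i\ge0$. As $\pd Z\le1$, they include all
saturated intervals. If they include two terms of a short exact sequence,
they include the third. For $c\in\V=\supp\E$, Lemma \ref{saturated}(1) and
the sequences
\[
0\to(c^-,c]\to Z_c\to(c,e(c)]\to0,\qquad
0\to(c^-,c-1]\to(c^-,c]\to(c-1,c]\to0
\]
from \eqref{ses} show that they include the simple regular module $c$.
\end{proof}

\section{Universal localization and tilting modules in $\M$}\label{loc}

\subsection{\sc Universal localization.}
Let $\V$ be a set of simple regular modules. The universal localization
$\La\to\La_\V$ is the universal ring homomorphism inverting the projective
resolutions of the modules in $\V$. It is a ring epimorphism, and
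restriction identifies the $\La_\V$-modules with $\V^o\cap\V^\perp$, see
\cite{Sc} and \cite[2.7]{AA}. So $-\otimes_\La\La_\V$ is left adjoint to
the inclusion of $\V^o\cap\V^\perp$ in $\Mla$. We need nothing else about
the ring $\La_\V$. The adjoint is computed in the usual way, by iterating
universal extensions.

\begin{lemma}\label{reflection}
Let $N$ be torsion-free and $M=N\otimes_\La\La_\V$. Then $M$ is
torsion-free, and there is an exact sequence $0\to N\to M\to K\to0$ with
$K$ $\V$-filtered. If $\tube\subset\Gen N$, then
${}^\perp M\cap\add\tube=\filt\V$.
\end{lemma}
\begin{proof}
For each $S\in\V$ choose a basis $I_S$ of $\Ext^1(S,N)$ over the division
ring $\End S$. These bases define an exact sequence
\[0\to N\to N_1\to\bigoplus_{S\in\V}S^{(I_S)}\to0\]
whose connecting map under $\Hom(S,-)$ is bijective for each $S\in\V$.
Hence $N_1$ is torsion-free, and $\Ext^1(S,N)\to\Ext^1(S,N_1)$ is zero for
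$S\in\V$. Repeat this to get a chain $N\subset N_1\subset N_2\subset\cdots$
with union $N_\infty$. For $S\in\mla$ the functors $\Hom(S,-)$ and
$\Ext^1(S,-)$ commute with direct limits, so $N_\infty$ is torsion-free
and lies in $\V^\perp$. Since $K=N_\infty/N$ is $\V$-filtered,
$\Hom(N_\infty,X)\cong\Hom(N,X)$ for all $X\in\V^o\cap\V^\perp$. Thus
$N_\infty\cong M$.

As $M$ is torsion-free, $\Ext^1(-,M)$ is exact on $\add\tube$. It vanishes
on $\V$. If $S\notin\V$ is simple regular, then $\Hom(S,K)=0$, so
$\Ext^1(S,N)$ embeds in $\Ext^1(S,M)$. If $\tube\subset\Gen N$, then
$D\Ext^1(S,N)\cong\Hom(N,\tau S)\ne0$. This proves the last claim.
\end{proof}

\medskip

\subsection{\sc Tilting modules in $\M$.}
For a pair $(Y,P)$, with $\U$ and $\V$ as in Section \ref{tubes}, we
consider the modules of \cite{AK1}:
\[
T_{(Y,P)}=\begin{cases}
Y\oplus(\LL\otimes_\La\La_\U)&\text{if }P=\emptyset,\\
Z_{(Y,P)}\oplus\La_\V&\text{if }P\ne\emptyset,
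\end{cases}
\]
\[
\begin{aligned}
C_{(Y,P)}=Y&\oplus\prod\{S_{-\infty}\in Y^\perp\mid S\in\U_x,\ x\in P\}\\
&\oplus G\oplus\bigoplus\{S_\infty\in{}^\perp Y\mid S\in\U_x,\ x\notin P\}.
\end{aligned}
\]
Put $N=\LL$ if $P=\emptyset$, and $N=\La$ otherwise. Then in both cases
\[T_{(Y,P)}=Z\oplus M,\qquad Z=Z_{(Y,P)},\qquad M=N\otimes_\La\La_\V .\]
Here $N$ is a tilting module with
$\tube\cup\q\subset\B\subset\Gen N=N^\perp$. So $N\in\C$, and $N$ is
torsion-free by \eqref{AR}. Thus all of Lemma \ref{reflection} applies.

\begin{prop}\label{istilting}
The module $T=T_{(Y,P)}$ is a tilting module in $\M$, and
${}^\perp T\cap\add\tube=\E_{(Y,P)}$.
\end{prop}
\begin{proof}
The module $T$ is an extension of the $\V$-filtered module $Z\oplus K$ by
$N$. This gives (T1) and $T\in{}^\perp\q=\C$. It also gives
\begin{equation}\label{inclusion}
\B\cap\V^\perp\subset T^\perp .
\end{equation}
All $\V$-filtered modules lie in the torsion class $\B$. Hence $Z\in\B$,
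and $M\in\B$ if $N=\LL$. If $N=\La$, choose $x\in P$. Then
$M\in\V^\perp\subset\U_x^\perp={}^o\U_x$, and ${}^o\U_x\subset\B$ by (S3).
So $T\in\M$.

(T2) Write $T=Y\oplus R$. The Pr\"ufer modules and $M$ lie in
$\B\cap\V^\perp$, which is closed under direct sums. So
$\Ext^1(T,R^{(I)})=0$ by \eqref{inclusion}. Further, $\Ext^1(Z,Y)=0$ by
definition, and $\Ext^1(M,Y)\cong D\Hom(\tau^-Y,M)=0$. Since $Y$ is finite
dimensional, $Y^{(I)}$ is a summand of $Y^I$. So $\Ext^1(T,Y^{(I)})=0$.

(T3) Let $X\in T^o\cap T^\perp$. Then $X\in\V^o\cap\V^\perp$ by Corollary
\ref{perp}, so $\Ext^i(K,X)=0$ for all $i\ge0$. Hence
$\Ext^i(N,X)\cong\Ext^i(M,X)=0$ for $i=0,1$. As $N$ is tilting, $X=0$.

Finally, the Pr\"ufer modules lie in $\tube^\perp$. So
\[{}^\perp T\cap\add\tube={}^\perp Y\cap{}^\perp M\cap\add\tube=\E_{(Y,P)}\]
by Lemma \ref{reflection}.
\end{proof}

\begin{thm}\label{central}
The assignments $(Y,P)\mapsto T_{(Y,P)}$ and $(Y,P)\mapsto C_{(Y,P)}$
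induce bijections between
\begin{enumerate}
\item the pairs $(Y,P)$ with $Y$ a branch module and $P\subset\XX$,
\item the equivalence classes of tilting modules in $\M$,
\item the equivalence classes of cotilting modules in $\M$.
\end{enumerate}
All these tilting and cotilting modules are large.
\end{thm}
\begin{proof}
Let $T\in\M$ be tilting, with torsion pair $(\T,\F)$. Then
$\E={}^\perp T\cap\add\tube$ is a torsion-free class in $\add\tube$, and
$\F=\add(\p\cup\tau\E)$ by Lemma \ref{position} and \eqref{AR}. By Lemma
\ref{determined}, $\E$ determines $T$ up to equivalence. Propositions
\ref{bijection} and \ref{istilting} now give the bijection between (1) and
(2).

A finite dimensional tilting module $T_0\in\M$ would lie in $\add\tube$.
Then so would $\La$, being the kernel of a map in $\add T_0$. This is
impossible, so all tilting modules in $\M$ are large.

\smallskip

The duality $D$ preserves wings and branch modules. By Theorem
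\ref{finite}(2) and the first part for left modules, the modules
$DT_{(DY,P)}$ therefore form a complete irredundant list of the cotilting
modules in $\M$, and they are large. It remains to show that
$\Prod DT_{(DY,P)}=\Prod C_{(Y,P)}$; then $C_{(Y,P)}$ is cotilting and
equivalent to $DT_{(DY,P)}$. Writing $T_{(DY,P)}=Z'\oplus M'$ as above, we
have
\[
DT_{(DY,P)}\cong
Y\oplus\prod\{S_{-\infty}\in Y^\perp\mid S\in\U_x,\ x\in P\}\oplus DM' .
\]
By \eqref{pruefer}, the two remaining summands of $C_{(Y,P)}$ add up to
\[W=G\oplus\bigoplus\{S_\infty\mid\tau S\notin\V\}.\]
So it suffices to prove $\Prod DM'=\Prod W$.

The left module $M'$ lies in the analogue of $\B$, so $DM'\in\C$. It is
torsion-free, so $\Ext^1(E,DM')\cong\Ext^1(M',DE)=0$ for $E\in\tube$ by
\eqref{AR}. By Theorem \ref{omega}, $DM'$ is a direct sum of copies of $G$
and of Pr\"ufer modules. The module $S_\infty$ occurs in it if and only if
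\[\Hom(S,DM')\cong\Hom(M',DS)\cong D\Ext^1(D\tau S,M')\]
is non-zero. By Lemma \ref{reflection} this means $\tau S\notin\V$. Hence
$DM'\in\Add W$, and $\Add W\subset\Prod W$ because $W$ is
$\Sigma$-pure-injective. Conversely, the sum of the Pr\"ufer summands of
$W$ is a summand of $DM'$. Also $G\in\Prod DM'$, because $DM'\ne0$ and $G$
lies in $\Prod S_\infty$ for every $S$. So $W\in\Prod DM'$.
\end{proof}

\section{Large tilting and cotilting modules}\label{large}

In this section $\La$ is domestic or tubular, so $\chi$ is positive
semidefinite. Both cases rest on the following observation.

\begin{prop}\label{vector}
Let $T$ be a large tilting module with torsion pair $(\T,\F)$. Let
$Q\in\F$, possibly zero, satisfy $\id Q\le1$ and $\Ext^1(Q,Q)=0$. Then
there is a radical vector $v>0$ such that
\[
\eu vQ\le0\qquad\text{and}\qquad
\eu Xv\le0\ \text{ for all }X\in\T\text{ with }\pd X\le1 .
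\]
\end{prop}
\begin{proof}
Since $\Hom(D\La,Q)=0$, we have $\tau\tau^-Q\cong Q$ and
$\pd\tau^-Q\le1$. By \eqref{AR},
\[\Ext^1(\tau^-Q,\tau^-Q)\cong D\Hom(\tau^-Q,Q)\cong\Ext^1(Q,Q)=0.\]
So \ref{mutation}(b) gives a tilting module $T_0\in\mla$ with
$T_0^\perp=(\tau^-Q)^\perp={}^oQ$. In particular $\T\subset\gen T_0$.

As $T$ is large, Lemma \ref{determined} shows that $\T$ is not generated
by a finite dimensional tilting module. So Lemma \ref{step} can be applied
indefinitely. It yields tilting modules $T_i\in\mla$ and bricks
$B_i\in\F\cap\gen T_i$ with
\[\gen T_{i+1}=\gen T_i\cap{}^oB_i\qquad(i\ge0).\]
For $i<j$ we have $\Hom(T_j,B_i)=0$, while $B_j\in\gen T_j$. Hence
\[\eu{T_j}{B_i}\le0<\eu{T_j}{B_j}.\]
The classes $[B_i]$ are therefore pairwise distinct, and
$d_i=\dim_kB_i$ tends to infinity.

The vectors $[B_i]/d_i$ lie in a compact set of vectors $>0$. Let $v>0$ be
the limit of a subsequence. By (S1), $B_i$ has projective or injective
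dimension at most one. It is also a non-zero vector space over
$\End B_i$. Thus
\[\chi([B_i])\le\dim_k\End B_i\le d_i,\]
and dividing by $d_i^2$ gives $\chi(v)\le0$. Since $\chi$ is positive
semidefinite, $v$ is radical.

Finally, $B_i\in\gen T_0\subset{}^oQ$ and $\id Q\le1$ give
$\eu{B_i}Q\le0$. For $X\in\T$ with $\pd X\le1$, we get $\eu X{B_i}\le0$
from $B_i\in\F$. Both inequalities pass to the limit.
\end{proof}

\medskip

\subsection{\sc The domestic case.}
Here the radical is a line, and the signs \eqref{signs} settle the matter.

\begin{thm}\label{domestic}
Let $\La$ be domestic. Then every large tilting or cotilting module lies
in $\M$. Hence the modules $T_{(Y,P)}$ and $C_{(Y,P)}$ form complete
irredundant lists of the large tilting and the large cotilting modules, up
to equivalence.
\end{thm}
\begin{proof}
Let $T$ be a large tilting module with torsion pair $(\T,\F)$. Apply
Proposition \ref{vector} with some $Q\in\F\cap\q$ if there is one, and
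with $Q=0$ otherwise. The vector $v$ is a positive multiple of $h_x$, for
any $x\in\XX$. By \eqref{signs}, the inequalities of the proposition force
$Q=0$ and $\T\cap\p=\emptyset$. So $T\in\M$ by Lemma \ref{position}. The
statement on cotilting modules follows by duality, and the lists come from
Theorem \ref{central}.
\end{proof}

\medskip

\subsection{\sc Rational and irrational slope.}
From now on $\La$ is tubular. For $w\in\Q^+$, Theorem \ref{central}
applied to $\tube_w$ classifies the tilting and cotilting modules of slope
$w$. For irrational $w$, let $\WW_w$ be the dual of the Lukas tilting left
module for $(D\q_w,\emptyset,D\p_w)$. It is a cotilting module of slope
$w$, and $\Cogen\WW_w=\C_w$ by Theorem \ref{finite}(2).

\begin{thm}\label{irrational}
Let $w\in\R^+\setminus\Q^+$.
\begin{enumerate}
\item Up to equivalence, $\LL_w$ is the only tilting module and $\WW_w$ is
the only cotilting module of slope $w$.
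\item The modules of slope $w$ are exactly the pure quotients of direct
sums of copies of $\LL_w$. They are also exactly the pure submodules of
products of copies of $\WW_w$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Lemma \ref{position}, every tilting module of slope $w$ has the
torsion pair $(\add\q_w,\add\p_w)$. Now use Lemma \ref{determined} and
duality.

(2) We include the argument of \cite{AK1} for completeness. The class
$\M_w=\p_w^\perp\cap\q_w^o$ is definable, so it is closed under sums,
products, pure submodules and pure quotients. Conversely, let $N\in\M_w$.
Consider the exact sequences
\[0\to N'\to\LL_w^{(I)}\to N\to0,\qquad 0\to N\to\WW_w^J\to N''\to0\]
given by all maps $\LL_w\to N$ and by all maps $N\to\WW_w$. Then
$N'\in\LL_w^\perp=\B_w$ and $N''\in{}^\perp\WW_w=\C_w$. So both sequences
start in $\p_w^\perp$ and end in $\q_w^o$. Every indecomposable
$E\in\mla$ lies in $\p_w$ or $\q_w$, so $\Hom(E,-)$ keeps them exact.
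Hence they are pure.
\end{proof}

\medskip

\subsection{\sc Existence of the slope.}
The radical is now a plane, and two tubular families provide a basis.

\begin{thm}\label{slope}
Let $w\in\R^+$. A large tilting module that lies in $\C_w$, but in no
$\C_\alpha$ with $0<\alpha<w$, has slope $w$. Dually, a large cotilting
module that lies in $\B_w$, but in no $\B_\gamma$ with $w<\gamma<\infty$,
has slope $w$.
\end{thm}
\begin{proof}
By duality it suffices to treat a tilting module $T$. Let $(\T,\F)$ be its
torsion pair, and suppose $T\notin\B_w$. By Lemma \ref{position} there is
$X\in\T\cap\p_w$. Choose $0<\alpha<w$ with $X\in\p_\alpha$. By the same
lemma, $\F$ meets $\q_\alpha$ and $\q_w\subset\T$. So $\F$ meets
$\tube_\beta$ for some rational $\beta$ with $\alpha<\beta\le w$. Passing
to the regular socle, we find a simple regular module
$Q\in\F\cap\tube_\beta$. Let $r$ be the rank of its tube and $h$ the sum
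of the classes in its clique. As $\Hom(X,Q)=0$, we have
$\eu XQ\le0<\eu Xh$ by \eqref{signs}. So $r>1$, and $\Ext^1(Q,Q)=0$. Let
$v$ be the vector given by Proposition \ref{vector}.

Choose a rational number $\gamma>w$, and let $h'$ be the sum of the
classes in a clique of $\tube_\gamma\subset\T$. Then $\eu{h'}v\le0$. Since
$v$ is radical, \eqref{coxeter} gives $\eu v{\tau E}=\eu vE$ for
$E\in\tube_\beta$. Hence $\eu vh=r\eu vQ\le0$.

The vectors $h,h'$ are radical, and $\kappa=\eu h{h'}>0$ by \eqref{signs},
because $\tube_\beta\subset\p_\gamma$. So they form a basis of the
radical. Write $v=ah+bh'$. Then
\[-b\kappa=\eu vh\le0,\qquad -a\kappa=\eu{h'}v\le0,\]
so $a,b\ge0$, and they are not both zero. As
$X\in\p_\beta\subset\p_\gamma$, \eqref{signs} yields
\[\eu Xv=a\eu Xh+b\eu X{h'}>0 .\]
But $X\in\T$ and $\pd X\le1$, so $\eu Xv\le0$. This contradiction shows
that $T\in\B_w$. Thus $T$ has slope $w$.
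\end{proof}

\end{document}
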